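\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Entrance measures for time-inhomogeneous Markov processes and SDEs: necessary and sufficient conditions and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when time-dependent Lyapunov and Doeblin-type bounds force a Markov process to have a unique entrance measure. The largest weighted total variation distance compatible with the bounds is given, over every finite horizon, by a scalar recursion, and one explicit chain attains it. This leads to a series test that is necessary and sufficient for uniqueness. No uniform bound on the coefficients and no positive density of mixing times is required. We also extend the total variation part of the Harris theorem of Feng, Qu and Zhao, and show that its weighted part needs a correction when there are expanding steps. For nondegenerate SDEs we prove contraction at the rate $\exp(-c\int_s^t m_u^{-\kappa}du)$, where $m$ is the natural second moment bound and $\kappa$ is explicit. The rate is optimal up to the value of $c$, and divergence of the integral is the exact condition for uniqueness in the class considered. In particular, dissipativity on average implies geometric convergence without the side conditions imposed so far.

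\medskip\noindent
{\bf MSC2020 subject classifications:} Primary 60J05, 60H10; secondary 37A50.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

When the dynamics of a Markov process change with time, the role of the invariant measure is taken by an entrance measure (Dynkin \cite{Dy}), a flow of laws started in the infinite past. Its uniqueness means that the remote past is forgotten. If a Doeblin condition holds on the whole state space, the classical sufficient condition is that the sum of the Doeblin constants diverges (Hajnal \cite{Haj}). On an unbounded space one has only a local Doeblin condition and a Lyapunov function. The process may then be far away at exactly those times when mixing is available.

Several versions of Harris's theorem address this difficulty. Douc-Moulines-Rosenthal \cite{DMR} gave quantitative bounds for inhomogeneous chains whose drift coefficients do not exceed one. Liu-Lu \cite{LL} proved exponential ergodicity under conditions that are uniform in time. Expanding steps are allowed in random environments by Lovas-R\'asonyi \cite{LR}, Truquet \cite{Tr} and Lovas-Truquet \cite{LT}, under stationarity or mixing assumptions on the environment.

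The work closest to ours is Feng-Qu-Zhao \cite[Theorem 1.1]{FQZ}, which builds on the one-step contraction of Hairer-Mattingly \cite{HM}. It allows arbitrary time dependence. It requires bounded drift coefficients, a fixed small set, and a sufficiently high density of steps whose Doeblin constant exceeds a fixed level. All these results give sufficient conditions. For homogeneous chains, the optimality of bounds of this kind was studied by Qin-Hobert \cite{QH}; see also Brown-Khare \cite{BK} for hyper-$V$ uniform ergodicity. In this paper we find the optimal bound in the inhomogeneous case, and from it a necessary and sufficient condition.

Let $P(t,s,x,\cdot)$, $s\le t$, be a Markov transition function on a measurable space $\X$. It acts on functions by $P(t,s)$ and on measures by $P^*(t,s)$. An \emph{entrance measure} is a family $(\mu_t)_{t\in\R}$ of probability measures with $P^*(t,s)\mu_s=\mu_t$ for $s\le t$. Fix a measurable $V:\X\to[0,\infty)$. We write $\mu(f)=\int f\,d\mu$ and
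\[
\rho_\beta(\mu_1,\mu_2)=|\mu_1-\mu_2|(1+\beta V),\qquad \ov(\mu_1,\mu_2)=(\mu_1\wedge\mu_2)(\X).
\]
Thus $\rho_0(\mu_1,\mu_2)=\|\mu_1-\mu_2\|_{TV}$. Fix times $t_0>t_1>\cdots$ tending to $-\infty$, and put $P_n=P(t_{n-1},t_n)$.

\begin{condition}\label{A1}
For every $n\ge1$ the following hold.
\begin{description}
\item[(i)] There are $\gamma_n,K_n>0$ with $P_nV\le\gamma_nV+K_n$.
\item[(ii)] There is a convex nonincreasing $\eta_n:[0,\infty)\to[0,1)$ such that $\ov(P_n^*\mu_1,P_n^*\mu_2)\ge\eta_n(v)$ for all probability measures with $\mu_1(V),\mu_2(V)\le v$.
\end{description}
\end{condition}

Part (ii) includes the usual local Doeblin condition
\begin{equation}\label{doeblin}
P_n(x,\cdot)\ge\bar\eta_n\nu_n\quad\text{whenever }V(x)\le R_n,
\end{equation}
where $\bar\eta_n\in[0,1)$, $R_n>0$ and $\nu_n$ is a probability measure. Indeed, by Markov's inequality one can then take $\eta_n(v)=\bar\eta_n(1-v/R_n)^+$. The setting of \cite{FQZ} is \eqref{doeblin} with $R_n$ and $\nu_n$ independent of $n$.

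To any data $(\gamma_n,K_n,\eta_n)$ we attach the \emph{extremal chain} on $\R$, with $V(x)=|x|$ and $\sgn0=0$:
\begin{equation}\label{extremal}
P_n(x,\cdot)=\eta_n(|x|)\,\delta_0+\big(1-\eta_n(|x|)\big)\,\delta_{g_n(x)},\qquad g_n(x)=\sgn(x)\frac{\gamma_n|x|+K_n}{1-\eta_n(|x|)}.
\end{equation}
In continuous time it moves by $P_n$ at time $t_{n-1}$ and is otherwise at rest. It satisfies (i) by construction and (ii) by Jensen's inequality.

\begin{theorem}\label{T1}
Suppose Assumption \ref{A1} holds. Given $N\ge1$ and $v\ge0$, put $p_N=1$, $u_N=v$ and
\begin{equation}\label{rec}
p_{n-1}=p_n\big(1-\eta_n(u_n)\big),\qquad u_{n-1}=\frac{\gamma_nu_n+K_n}{1-\eta_n(u_n)},\qquad n=N,\dots,1.
\end{equation}
If $\mu_1(V),\mu_2(V)\le v$, then for all $\beta\ge0$ and $0\le n\le N$,
\begin{equation}\label{opt}
\rho_\beta\big(P^*(t_n,t_N)\mu_1,P^*(t_n,t_N)\mu_2\big)\le2p_n(1+\beta u_n).
\end{equation}
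For $v>0$, the extremal chain started from $\delta_v$ and $\delta_{-v}$ gives equality for all $n$ and $\beta$.
\end{theorem}

So \eqref{opt} is the best bound that can be deduced from Assumption \ref{A1}. To pass to the infinite horizon, set $\Gamma_0=1$ and
\[
\Gamma_n=\gamma_1\cdots\gamma_n,\qquad S_n=\sum_{l>n}\Gamma_{l-1}K_l,\qquad m_n=S_n/\Gamma_n.
\]
Assume $S_0<\infty$. Then $m_{n-1}=\gamma_nm_n+K_n$, and $m_n$ is the bound on the moment of $V$ at time $t_n$ accumulated from the whole past. Let $\mathcal M$ be the set of entrance measures with $\liminf_n\Gamma_n\mu_{t_n}(V)=0$. By Assumption \ref{A1} (i), this is the same as $\mu_{t_n}(V)\le m_n$ for all $n$.

Split the indices into the finite blocks
\[
J_k=\{n\ge1:\ 2^{-k-1}<S_n/S_0\le2^{-k}\},\qquad k\ge0,
\]
and let $c_k\ge0$ be the unique solution of
\begin{equation}\label{cap}
c_k=\sum_{n\in J_k}\eta_n\big((1+c_k)m_n\big).
\end{equation}
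It exists because the right side is continuous and nonincreasing in $c_k$. The numbers $c_k$ play the part of the capacities in Wiener's test.

\begin{theorem}\label{T2}
Let $(\gamma_n,K_n,\eta_n)$ be data as in Assumption \ref{A1}, with $S_0<\infty$.
\begin{itemize}
\item[(i)] Suppose $\sum_kc_k=\infty$, and let $P$ satisfy Assumption \ref{A1}. Then $\mathcal M$ has at most one element. If $N_j\uparrow\infty$ and $\xi_j$ are probability measures with $\Gamma_{N_j}\xi_j(V)\to0$, then $\mathcal M$ has exactly one element $\mu$, and
\[
P^*(t,t_{N_j})\xi_j\longrightarrow\mu_t
\]
in total variation for all $t$, and in every $\rho_\beta$ for $t=t_n$. Such $\xi_j$ exist if $\inf V=0$ or $\inf_nK_n>0$.
\item[(ii)] Suppose $\sum_kc_k<\infty$. Then for the extremal chain $\mathcal M$ has more than one element.
\end{itemize}
\end{theorem}

It follows from \eqref{cap} that for every $\varepsilon>0$,
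\begin{equation}\label{sandwich}
\min\Big\{\varepsilon,\sum_{n\in J_k}\eta_n\big((1+\varepsilon)m_n\big)\Big\}\le c_k\le\sum_{n\in J_k}\eta_n(m_n).
\end{equation}
So $\sum_n\eta_n((1+\varepsilon)m_n)=\infty$ is sufficient for uniqueness, and $\sum_n\eta_n(m_n)=\infty$ is necessary. The next result shows that $m_n$ is also the critical size of the small set within the narrower class \eqref{doeblin}.

\begin{corollary}\label{C1}
Suppose $S_0<\infty$.
\begin{itemize}
\item[(i)] If Assumption \ref{A1} (i) and \eqref{doeblin} hold, and $\sum_{n:\,R_n\ge(1+\varepsilon)m_n}\bar\eta_n=\infty$ for some $\varepsilon>0$, then the conclusions of Theorem \ref{T2} (i) hold.
\item[(ii)] If $\sum_{n:\,R_n\ge m_n}\bar\eta_n<\infty$, then there is a transition function satisfying Assumption \ref{A1} (i) and \eqref{doeblin} for which $\mathcal M$ has more than one element.
\end{itemize}
\end{corollary}

In the gap between (i) and (ii), the condition $\sum c_k=\infty$ remains sufficient. We do not claim that it is necessary within the class \eqref{doeblin}.

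The hypotheses of \cite[Theorem 1.1]{FQZ} concern averages along a subsequence and do not imply $S_0<\infty$. They are covered by the following theorem.

\begin{theorem}\label{T3}
Suppose Assumption \ref{A1} (i) and \eqref{doeblin} hold with $R_n=R$. Fix $\delta\in(0,1)$ and $0<R'<R$. Put $\tilde\gamma_n=\gamma_n$ if $\bar\eta_n\ge\delta$, and $\tilde\gamma_n=\max\{\gamma_n,1\}$ otherwise. Let
\[
\Sigma_N=\sum_{n=1}^N\big(1-\tilde\gamma_n-K_n/R'\big).
\]
\begin{itemize}
\item[(i)] There is $\varepsilon\in(0,1)$, depending only on $\delta$ and $R'/R$, such that for $n\le N$ and $\mu_1(V),\mu_2(V)\le v$,
\[
\|P^*(t_n,t_N)(\mu_1-\mu_2)\|_{TV}\le2e\,(1+v/R')^{\varepsilon}e^{-\varepsilon(\Sigma_N-\Sigma_n)}.
\]
\item[(ii)] If all $\gamma_n\le1$ and $\beta R'=\min\{\delta,1-R'/R\}$, then
\[
\rho_\beta\big(P^*(t_n,t_N)\mu_1,P^*(t_n,t_N)\mu_2\big)\le2e^{-\beta R'(\Sigma_N-\Sigma_n)}\rho_\beta(\mu_1,\mu_2).
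\]
\item[(iii)] If $\Sigma_{n_k}\to\infty$, there is at most one entrance measure with $\sup_k\mu_{t_{n_k}}(V)<\infty$. There is one if $\sup_{j\ge i}P(t_{n_i},t_{n_j})V(x_0)<\infty$ for some $x_0$.
\end{itemize}
\end{theorem}

To compare, recall the hypotheses of \cite{FQZ}. They are $\gamma_n\le\gamma$ and $K_n\le K$, together with the following along a subsequence $n_k$. The steps with $\bar\eta_n\ge\delta$ have lower density greater than $\varpi$, the mean of $\gamma_n$ over these steps has upper limit less than $\gamma^*<1$, and
\begin{equation}\label{fqz}
\varpi(1-\gamma^*)-(1-\varpi)(\gamma-1)^+>2K/R.
\end{equation}
Then $\liminf_k\Sigma_{n_k}/n_k$ is at least the left side of \eqref{fqz} minus $K/R'$. So Theorem \ref{T3} gives the rate $r^{n_k}$, $r<1$, even with $K/R$ in place of $2K/R$, and it needs no bounds on the individual $\gamma_n,K_n$. The restriction $\gamma_n\le1$ in (ii) cannot simply be dropped. Example \ref{counter} shows that the weighted estimates (1.6) and (1.8) of \cite{FQZ} can fail when $\gamma>1$. All references to \cite{FQZ} are to the arXiv version.

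Our application is to SDEs with $2\langle x,b\rangle+\|\sigma\|^2\le2\alpha_t|x|^2+D$ and $\sigma\sigma^\top\ge\lambda I$. Theorem 4.2 of \cite{FQZ} assumes that $\alpha$ is negative on average. It also assumes polynomial growth of $b$, and either a bound on the second moments in the past or a logarithmic bound on local expansion. The recent work \cite{FQZ2} relies on that theorem and keeps the moment bound. Theorem \ref{T4} replaces all of these conditions by the single condition
\[
\int_{-\infty}^0m_t^{-D/(2\lambda)}\,dt=\infty,\qquad m_t=D\int_{-\infty}^te^{2\int_u^t\alpha_rdr}du<\infty.
\]
It also gives the rate of convergence, and shows that neither the condition nor the rate can be improved. The test has the form of the Dvoretzky-Erd\H{o}s test \cite{DE} for the escape of Brownian motion. For the forward behaviour of an explicit one-dimensional family with decaying drift, see Gradinaru-Offret \cite{GO}.

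Some of our tools are classical. Removing a common part of two laws goes back to Doeblin. Following the mass and the moment of the remainder together is the point of view of \cite{HM}, and slow chains with an absorbing state are used in \cite{QH}. The difference here is that the two quantities are not combined with a fixed weight $\beta$. This makes the estimate exact, and allows us to measure how much mixing a block of time can supply.

\section{Optimal contraction and the series test for entrance measures}

\begin{lemma}\label{step}
Let $Q$ be a Markov kernel with $QV\le\gamma V+K$. Let $\xi_1,\xi_2$ be probability measures with $\xi_i(V)\le u$, and let $\theta\in[0,1)$ satisfy $\theta\le\ov(Q^*\xi_1,Q^*\xi_2)$. Then there are probability measures $\xi_1',\xi_2'$ with
\[
Q^*(\xi_1-\xi_2)=(1-\theta)(\xi_1'-\xi_2'),\qquad\xi_i'(V)\le\frac{\gamma u+K}{1-\theta}.
\]
\end{lemma}

\begin{proof}
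Let $\chi$ be a multiple of $Q^*\xi_1\wedge Q^*\xi_2$ with mass $\theta$. Take $\xi_i'=(Q^*\xi_i-\chi)/(1-\theta)$ and use $V\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{step} successively, with $\theta=\eta_n(u_n)$ at step $n$. This gives $P^*(t_n,t_N)(\mu_1-\mu_2)=p_n(\xi_1-\xi_2)$ with $\xi_i(V)\le u_n$, and \eqref{opt} follows. For the extremal chain, $P^*(t_n,t_N)\delta_{\pm v}=p_n\delta_{\pm u_n}+(1-p_n)\delta_0$, which gives equality.
\end{proof}

Now let $S_0<\infty$. By \eqref{rec}, $p_{n-1}u_{n-1}=p_n(\gamma_nu_n+K_n)$, so
\begin{equation}\label{id1}
\Gamma_np_nu_n=\Gamma_Nv+\sum_{l=n+1}^N\Gamma_{l-1}K_lp_l.
\end{equation}
We call $(p_n,u_n)_{n\ge0}$ a \emph{persistent solution} if it satisfies \eqref{rec} for all $n\ge1$, $0<p_0\le p_1\le\dots\le1$, and
\begin{equation}\label{id2}
\Gamma_np_nu_n=\sum_{l>n}\Gamma_{l-1}K_lp_l.
\end{equation}
Put $q_i=p_i-p_{i-1}=p_i\eta_i(u_i)$. Writing $p_l=p_n+\sum_{n<i\le l}q_i$ in \eqref{id2} and exchanging the sums, we get
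\begin{equation}\label{load}
\frac{u_n}{m_n}-1=\frac1{p_nS_n}\sum_{i>n}q_iS_{i-1}\ge0.
\end{equation}
By \eqref{id1}, the identities \eqref{id2} and \eqref{load} also hold, for $n\le N$, for the finite recursion with $v=m_N$. Here we set $p_l=1$ and $q_l=0$ for $l>N$.

\begin{lemma}\label{limit}
Consider the recursions \eqref{rec} started from $(N_j,v_j)$, where $N_j\to\infty$ and $\Gamma_{N_j}v_j\to0$. Either $p_n^{(j)}(1+u_n^{(j)})\to0$ for every $n$, or a persistent solution exists.
\end{lemma}

\begin{proof}
Suppose $p_0^{(j)}\to0$. Since $p_0^{(j)}\ge p_n^{(j)}\prod_{l\le n}(1-\eta_l(0))$, we have $p_n^{(j)}\to0$ for each $n$. Then $p_n^{(j)}u_n^{(j)}\to0$ by \eqref{id1} and dominated convergence.

Otherwise, along a subsequence, $p_n^{(j)}\to p_n\ge p_0>0$ for all $n$. By \eqref{id1} and dominated convergence, $u_n^{(j)}$ tends to the number $u_n>0$ defined by \eqref{id2}. A convex function is continuous on $(0,\infty)$, so \eqref{rec} passes to the limit.
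\end{proof}

\begin{lemma}\label{wiener}
A persistent solution exists if and only if $\sum_kc_k<\infty$.
\end{lemma}

\begin{proof}
Let $(p_n,u_n)$ be persistent. Put $Q_k=\sum_{i:\,i-1\in J_k}q_i$, so that $\sum_kQ_k\le1$. For $n\in J_k$, \eqref{load} gives
\[
\frac{u_n}{m_n}-1\le L_k:=\frac1{p_0}\sum_{k'\ge k}2^{k+1-k'}Q_{k'},\qquad\text{and}\qquad\sum_kL_k\le\frac4{p_0}.
\]
If $c_k>L_k$, then \eqref{cap} and monotonicity give $c_k\le\sum_{n\in J_k}\eta_n(u_n)$. Also $\sum_n\eta_n(u_n)=\sum_nq_n/p_n\le1/p_0$. Hence $\sum_kc_k\le5/p_0$.

Conversely, let $\sum_kc_k<\infty$. For $n\in J_k$, convexity gives
\begin{equation}\label{single}
\eta_n(m_n)\le\frac{c_k}{1+c_k}\eta_n(0)+\frac1{1+c_k}\eta_n\big((1+c_k)m_n\big)\le2c_k.
\end{equation}
In particular $\eta_n(m_n)\to0$, so $a:=\sup_n\eta_n(m_n)<1$. Run \eqref{rec} from $N$ with $v=m_N$, and note that $u_n\ge m_n$ by \eqref{load}. We claim that
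\begin{equation}\label{five}
\sum_{n\in J_k,\,n\le N}\eta_n(u_n)\le5c_k.
\end{equation}
The indices with $u_n>(1+c_k)m_n$ contribute at most $c_k$, by \eqref{cap}. If there are other indices, let $n$ be the smallest of them. It contributes at most $2c_k$, by \eqref{single}. For $i\in J_k$ with $n<i\le N$ we have $p_i\ge p_n$ and $S_{i-1}\ge S_n/2$. So \eqref{load} gives
\[
\frac12\sum_{i\in J_k,\,n<i\le N}\eta_i(u_i)\le\frac{u_n}{m_n}-1\le c_k.
\]
This proves \eqref{five}. Since $1-x\ge e^{-x/(1-a)}$ on $[0,a]$, we obtain
\[
p_0\ge\exp\Big(-\frac5{1-a}\sum_kc_k\Big)\qquad\text{for every }N.
\]
As $\Gamma_Nm_N=S_N\to0$, Lemma \ref{limit} yields a persistent solution.
\end{proof}

We are ready to prove the test.

\begin{proof}[Proof of Theorem \ref{T2}]
(i). By Lemmas \ref{limit} and \ref{wiener}, the right side of \eqref{opt} tends to zero for each $n$ whenever $N\to\infty$ and $\Gamma_Nv\to0$. Taking $v=m_N$ shows that two elements of $\mathcal M$ agree at every $t_n$, and hence at every $t$.

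Given the $\xi_j$, put
\[
v_j=m_{N_j}+\Gamma_{N_j}^{-1}\sup_{l\ge j}\Gamma_{N_l}\xi_l(V).
\]
Then $\Gamma_{N_j}v_j\to0$, and $P^*(t_{N_j},t_{N_l})\xi_l$ has moment at most $v_j$ for all $l\ge j$. Therefore $(P^*(t_n,t_{N_j})\xi_j)_j$ is Cauchy in every $\rho_\beta$. Its limit $\mu_{t_n}$ satisfies $\mu_{t_n}(V)\le m_n$ and $P_n^*\mu_{t_n}=\mu_{t_{n-1}}$. Set $\mu_t=P^*(t,t_n)\mu_{t_n}$ for any $t_n\le t$. This is an element of $\mathcal M$. Convergence at time $t$ follows because Markov kernels do not increase total variation.

If $\inf V=0$, suitable Dirac masses serve as $\xi_j$. If $\inf K_n>0$, then $S_0<\infty$ forces $\Gamma_n\to0$, and any fixed Dirac mass serves.

(ii). Take a persistent solution. The laws $\mu^\pm_{t_n}=p_n\delta_{\pm u_n}+(1-p_n)\delta_0$ define two different entrance measures of the extremal chain. By \eqref{id2}, their moments satisfy $p_nu_n\le m_n$.
\end{proof}

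\begin{proof}[Proof of Corollary \ref{C1}]
(i). If $R_n\ge(1+\varepsilon)m_n$, then $\eta_n((1+\varepsilon/2)m_n)\ge\bar\eta_n\varepsilon/(2+2\varepsilon)$. Now use \eqref{sandwich}.

(ii). Put $\theta_n=\bar\eta_n1_{\{R_n\ge m_n\}}$ and $p_n=\prod_{l>n}(1-\theta_l)>0$. Define $u_n$ by \eqref{id2}, so that $u_n\ge m_n$. In \eqref{extremal}, replace $\eta_n$ by the constant $\bar\eta_n$ if $R_n\ge m_n$, and by $\bar\eta_n1_{[0,R_n]}$ otherwise. The resulting chain satisfies the drift condition, and \eqref{doeblin} with $\nu_n=\delta_0$. The replacement function takes the value $\theta_n$ at $u_n$. So $p_n\delta_{\pm u_n}+(1-p_n)\delta_0$ are again two elements of $\mathcal M$.
\end{proof}

Part (i) of Theorem \ref{T3} balances returns to the small set against growth of the moment, in the spirit of \cite{DMR}.

\begin{proof}[Proof of Theorem \ref{T3}]
(i). Let $\theta=\delta(1-R'/R)$ and $\ell=-\log(1-\theta)$. Start from $u_N=v$ and apply Lemma \ref{step} at the steps $l=N,\dots,n+1$, denoting by $u_l$ the successive moment bounds. Remove mass $\theta$ if $\bar\eta_l\ge\delta$ and $u_l\le R'$, and remove nothing otherwise. If there are $M$ removals, the distance is at most $2e^{-\ell M}$.

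The function $\Phi(u)=\int_0^udr/\max\{r,R'\}$ is concave, and $\Phi(au)\le\Phi(u)+\log a$ for $a\ge1$. By concavity,
\[
\Phi(\gamma_lu_l+K_l)-\Phi(u_l)\le\frac{(\gamma_l-1)u_l+K_l}{\max\{u_l,R'\}}.
\]
The right side is at most $\tilde\gamma_l-1+K_l/R'$ at a step without removal, and at most $\tilde\gamma_l+K_l/R'$ at a step with removal. Dividing by $1-\theta$ increases $\Phi$ by at most $\ell$. Summing over $l$,
\[
0\le\Phi(u_n)\le\Phi(v)-(\Sigma_N-\Sigma_n)+(1+\ell)M.
\]
Since $\Phi(v)\le1+\log(1+v/R')$, the claim holds with $\varepsilon=\ell/(1+\ell)$.

(ii). Use \eqref{rec} with $\eta_l(u)=\bar\eta_l(1-u/R)^+$, and put $w_l=p_lu_l$. The number $\theta_l=\beta R'(1-\tilde\gamma_l)$ lies in $[0,\bar\eta_l]$. Hence $p_{l-1}\le p_l-\theta_l(p_l-w_l/R)$, and
\[
p_{l-1}+\beta w_{l-1}\le(1-\theta_l+\beta K_l)\,p_l+\big(\gamma_l+(1-\tilde\gamma_l)R'/R\big)\beta w_l.
\]
The second coefficient is at most $1-(1-\tilde\gamma_l)(1-R'/R)\le1-\theta_l$. So both coefficients are at most $1-\beta R'(\Sigma_l-\Sigma_{l-1})$, and
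\[
p_n+\beta w_n\le(1+\beta v)e^{-\beta R'(\Sigma_N-\Sigma_n)}.
\]
Write $\mu_1-\mu_2=a(\xi_1-\xi_2)$ with mutually singular probability measures $\xi_i$, and let $v=\max_i\xi_i(V)$. Then $a(1+\beta v)\le\rho_\beta(\mu_1,\mu_2)$. Now apply Theorem \ref{T1} to $\xi_1,\xi_2$.

(iii). Uniqueness follows from (i) with $N=n_k$. Under the extra condition, apply (i) to $\delta_{x_0}$ and $P(t_{n_i},t_{n_j},x_0,\cdot)$. It shows that $(P(t,t_{n_k},x_0,\cdot))_k$ is Cauchy in total variation for each $t$. The limit is an entrance measure. Its moments along $t_{n_k}$ are bounded, by lower semicontinuity.
\end{proof}

\section{Lower bounds for the overlap of transition probabilities of SDEs}

Consider the equation on $\R^d$
\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,
\end{equation}
with continuous $b:\R\times\R^d\to\R^d$ and $\sigma:\R\times\R^d\to\R^{d\times d}$. Let $V(x)=|x|^2$ and $\|\sigma\|^2=\operatorname{Tr}\sigma\sigma^\top$.

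\begin{condition}\label{A2}
\begin{description}
\item[(i)] The matrix $\sigma$ is bounded, and Lipschitz in $x$ uniformly in $t$. The drift $b$ is locally Lipschitz in $x$, locally uniformly in $t$, and is bounded on $\R\times\{|x|\le1\}$.
\item[(ii)] There is $\lambda>0$ with $\sigma\sigma^\top\ge\lambda I$.
\item[(iii)] There are $D>2\lambda$ and a continuous $\alpha$ with $\sup_t\int_t^{t+1}\alpha_r^+dr<\infty$ such that
\[
2\langle x,b(t,x)\rangle+\|\sigma(t,x)\|^2\le2\alpha_t|x|^2+D,\qquad m_t:=D\int_{-\infty}^te^{2\int_u^t\alpha_rdr}du<\infty.
\]
\end{description}
\end{condition}

The condition $D>2\lambda$ can be met by increasing $D$, and is automatic for $d\ge3$. Put
\[
\kappa=\frac D{2\lambda}>1,\qquad h(t)=e^{2\int_t^0\alpha_rdr},\qquad S(t)=D\int_{-\infty}^th(u)\,du,\qquad I(t,s)=\int_s^tm_u^{-\kappa}du.
\]
Then $m=S/h$ and $(\log S)'=D/m$. Below, $c$ and $C$ are positive constants that depend only on $d$ and the bounds in Assumption \ref{A2}. They may change from line to line.

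By It\^o's formula and localization, \eqref{SDE} has a unique global strong solution, and
\begin{equation}\label{moment}
P(t,s)V\le\frac{h(s)V+S(t)-S(s)}{h(t)}.
\end{equation}
Taking $|x|=1$ in (iii) shows that $\alpha$ is bounded below. Thus $h$ changes by a bounded factor on unit intervals, which gives $S(t)\ge ch(t)$ and $S(t+1)-S(t)\le Ch(t)$. In summary,
\begin{equation}\label{regular}
m_t\ge c,\qquad c\le\frac{h(t)}{h(s)},\ \frac{S(t)}{S(s)},\ \frac{m_t}{m_s}\le C\quad\text{for }|t-s|\le1.
\end{equation}

The test functions in the first lemma are the Laplace transforms of a squared Bessel process after a deterministic change of time and scale (see \cite[Chapter XI]{RY}).

\begin{lemma}\label{gauss}
For $\theta>0$ and $s\le t$, let
\[
F=1+\frac{\theta(S(t)-S(s))}{\kappa h(t)},\qquad B=\frac{\theta h(s)}{h(t)F},\qquad f_s^t(x)=F^{-\kappa}e^{-B|x|^2}.
\]
Then $f_t^t=e^{-\theta V}$, and $P(r,s)f_r^t\ge f_s^t$ for $s\le r\le t$. Moreover $B\le\kappa h(s)/(S(t)-S(s))$.
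\end{lemma}

\begin{proof}
We have $\partial_s\log F=-2\lambda B$ and $\partial_sB=-2\alpha_sB+2\lambda B^2$. Therefore
\[
\partial_s\log f_s^t=DB+(2\alpha_sB-2\lambda B^2)|x|^2.
\]
The generator $\mathcal L_s$ of \eqref{SDE} satisfies
\[
\frac{\mathcal L_sf_s^t}{f_s^t}=-B\big(2\langle x,b\rangle+\|\sigma\|^2\big)+2B^2|\sigma^\top x|^2\ge-B(2\alpha_s|x|^2+D)+2\lambda B^2|x|^2.
\]
So $f_s^t(X_s)$ is a bounded local submartingale in $s$, and hence a submartingale. The bound on $B$ follows by dropping the $1$ in $F$.
\end{proof}

The next lemma uses the coupling by change of measure of Wang \cite{Wa}.

\begin{lemma}\label{local}
There is $\tau\in(0,1/2]$ with the following property. For each $s$ there is a probability measure $\nu_s$ such that $\|P(s+\tau,s,y,\cdot)-\nu_s\|_{TV}\le1/2$ for all $|y|\le\tau^2$.
\end{lemma}

\begin{proof}
We may take $s=0$. On $[0,\tau]$ solve
\[
dZ_t=\sigma(t,Z_t)\,dW_t,\qquad dU_t=\frac{\sigma(t,Z_t)-\sigma(t,Z_t-(\tau-t)U_t)}{\tau-t}\,dW_t,
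\]
with $Z_0=0$ and $U_0=-y/\tau$. The coefficient of the second equation is uniformly Lipschitz in $U$ and vanishes at $U=0$. So $\E\sup_{t\le\tau}(|Z_t|^2+|U_t|^2)\le C\tau$. Hence the first time $T$ at which $|Z|+|U|\ge1$ satisfies $\PP(T\le\tau)\le C\tau$.

The process $Y_t=Z_t-(\tau-t)U_t$ satisfies
\[
Y_0=y,\qquad Y_\tau=Z_\tau,\qquad dY_t=U_t\,dt+\sigma(t,Y_t)\,dW_t.
\]
Before time $T$ we have $|Y|,|U|\le1$, so $\psi_t=\sigma(t,Y_t)^{-1}(U_t-b(t,Y_t))1_{\{t<T\}}$ is bounded by $C$. By Girsanov's theorem, $\tilde W=W+\int\psi\,dt$ is a Brownian motion under an equivalent measure $\mathbf Q$. The relative entropy of $\PP$ with respect to $\mathbf Q$ is at most $C\tau$, so Pinsker's inequality gives $\|\PP-\mathbf Q\|_{TV}\le C\sqrt\tau$.

The solution of \eqref{SDE} driven by $\tilde W$ and started at $y$ equals $Y$ up to time $T\wedge\tau$. Let $\nu_0$ be the law of $Z_\tau$ under $\PP$. Then
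\[
\|P(\tau,0,y,\cdot)-\nu_0\|_{TV}\le\|\PP-\mathbf Q\|_{TV}+2\PP(T\le\tau)\le C\sqrt\tau.
\]
It remains to choose $\tau$ small.
\end{proof}

\begin{lemma}\label{unit}
There are constants $\theta,c_*>0$ such that for all $s$ and all finite measures $\xi_1,\xi_2$,
\[
\ov\big(P^*(s+1,s)\xi_1,P^*(s+1,s)\xi_2\big)\ge c_*\min_{l=1,2}\xi_l(e^{-\theta V}).
\]
\end{lemma}

\begin{proof}
Let $t=s+1-\tau$, and apply Lemma \ref{gauss} with a parameter $\theta'\ge1$. By \eqref{regular}, $F\le C\theta'$ and $B\le C_1$, with $C_1$ independent of $\theta'$. Hence
\[
P(t,s,x,\{|y|\le\tau^2\})\ge P(t,s)e^{-\theta'V}(x)-e^{-\theta'\tau^4}\ge c\,\theta'^{-\kappa}e^{-C_1|x|^2}-e^{-\theta'\tau^4}.
\]
Take $\theta'=M(1+|x|^2)$. Since $(1+|x|^2)^{-\kappa}\ge e^{-\kappa|x|^2}$, for a large constant $M$ the second term is at most half the first, for all $x$. The probability is then at least $c\,e^{-\theta|x|^2}$, where $\theta=C_1+\kappa$.

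So each $P^*(t,s)\xi_l$ dominates a measure of mass $a=c\min_l\xi_l(e^{-\theta V})$ carried by $\{|y|\le\tau^2\}$. By Lemma \ref{local}, the images of these two measures under $P^*(s+1,t)$ have overlap at least $a/2$.
\end{proof}

From now on $\theta$ is the constant of Lemma \ref{unit}. The following lemma adds up the unit-time overlaps over a long interval. Mass that has been removed once is no longer available, and the main task is to bound this loss.

\begin{lemma}\label{block}
For every $C_0>1$ there is $c_0>0$ with the following property. Let $s<r<t$ be integers with $S(r)\ge2S(s)$ and $S(t)\le C_0S(r)$. If $\mu_1,\mu_2$ are probability measures with $\mu_l(V)\le2m_s$, then
\[
\ov\big(P^*(t,s)\mu_1,P^*(t,s)\mu_2\big)\ge c_0I(t,r).
\]
\end{lemma}

\begin{proof}
The indices $i,j$ range over $\{r,\dots,t-1\}$, and constants may depend on $C_0$. Put
\[
h_j=h(j),\qquad a_j=\Big(\frac{h_j}{S(r)}\Big)^\kappa,\qquad H_{ij}=h_i+\dots+h_j,\qquad e_j=\sum_{i<j}\Big(\frac{h_i}{H_{ij}}\Big)^\kappa.
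\]
Then $m_j^{-\kappa}\le a_j\le Cm_j^{-\kappa}$, and $\sum_ja_j\ge cI(t,r)$ by \eqref{regular}.

\emph{Step 1: choice of times.} For fixed $j$,
\[
\sum_{i<j:\,h_i\le h_j}\Big(\frac{h_i}{H_{ij}}\Big)^\kappa\le h_j^{\kappa-1}\sum_{i<j}\frac{H_{ij}-H_{i+1,j}}{H_{ij}^\kappa}\le h_j^{\kappa-1}\int_{h_j}^\infty x^{-\kappa}dx=\frac1{\kappa-1}.
\]
The same bound holds for the sum over $i>j$, with $H_{ji}$ in place of $H_{ij}$. Assign each pair of indices to a member with the larger value of $h$. This gives
\[
\sum_jh_j^\kappa e_j=\sum_{i<j}\Big(\frac{h_ih_j}{H_{ij}}\Big)^\kappa\le\frac2{\kappa-1}\sum_jh_j^\kappa.
\]
Therefore the set $G=\{j:e_j\le4/(\kappa-1)\}$ satisfies $\sum_{j\in G}a_j\ge\frac12\sum_ja_j$.

\emph{Step 2: two bounds on the test functions.} For $f_s^j$ we have $F\le Cm_j$ and $B\le\kappa h(s)/S(s)=\kappa/m_s$. Jensen's inequality gives
\begin{equation}\label{gain}
\mu_l(f_s^j)\ge F^{-\kappa}e^{-2\kappa}\ge c\,a_j.
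\end{equation}
For $i<j$, \eqref{regular} gives $h_j+S(j)-S(i+1)\ge cH_{ij}$. Hence
\begin{equation}\label{loss}
\sup_xf_{i+1}^j(x)\le C(h_j/H_{ij})^\kappa.
\end{equation}

\emph{Step 3: removal of common mass.} Let $q_j=\varepsilon a_j1_G(j)$, with $\varepsilon>0$ to be chosen. Starting from $\xi_{l,r}=P^*(r,s)\mu_l$, we construct nonnegative measures
\[
\xi_{l,j+1}=P^*(j+1,j)\xi_{l,j}-\chi_j,\qquad l=1,2,
\]
where $\chi_j\ge0$ has mass $q_j$ and does not depend on $l$. Suppose that $\chi_i$ has been found for all $i<j$. If $j\notin G$, take $\chi_j=0$. If $j\in G$, Lemma \ref{gauss} gives
\[
\xi_{l,i+1}(f_{i+1}^j)\ge\xi_{l,i}(f_i^j)-q_i\sup f_{i+1}^j\quad(i<j),\qquad\xi_{l,r}(f_r^j)\ge\mu_l(f_s^j).
\]
Summing, and using \eqref{gain}, \eqref{loss} and $a_ih_j^\kappa=a_jh_i^\kappa$, we obtain
\[
\xi_{l,j}(e^{-\theta V})\ge c\,a_j-C\varepsilon\sum_{i<j}a_i\Big(\frac{h_j}{H_{ij}}\Big)^\kappa=a_j(c-C\varepsilon e_j).
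\]
Choose $\varepsilon$ so that $c_*\big(c-4C\varepsilon/(\kappa-1)\big)\ge\varepsilon$. By Lemma \ref{unit}, the two measures $P^*(j+1,j)\xi_{l,j}$ then have overlap at least $q_j$. So $\chi_j$ exists.

Finally, both $P^*(t,s)\mu_l$ dominate $\sum_jP^*(t,j+1)\chi_j$. This measure has mass $\sum_jq_j\ge\frac\varepsilon2\sum_ja_j\ge c_0I(t,r)$.
\end{proof}

\section{An integral test and the rate of convergence to entrance measures}

\subsection{Nondegenerate noise}

\begin{theorem}\label{T4}
Suppose Assumption \ref{A2} holds.
\begin{itemize}
\item[(i)] For all $s\le t$ and all probability measures $\mu_1,\mu_2$,
\begin{equation}\label{rate}
\rho_{1/m_t}\big(P^*(t,s)\mu_1,P^*(t,s)\mu_2\big)\le Ce^{-cI(t,s)}\rho_{1/m_s}(\mu_1,\mu_2).
\end{equation}
\item[(ii)] If $I(0,-\infty)=\infty$, there is exactly one entrance measure with $\liminf_{s\to-\infty}h(s)\mu_s(V)=0$. It is weakly continuous, $\mu_t(V)\le m_t$, and
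\[
\rho_{1/m_t}\big(P(t,s,x,\cdot),\mu_t\big)\le C(1+|x|^2)e^{-cI(t,s)}.
\]
\item[(iii)] Let $D>2$, and let $\alpha$ be any bounded continuous function with $m_0<\infty$. The one-dimensional equation
\begin{equation}\label{sharp}
dX_t=\Big(\alpha_tX_t+\frac{D-1}2\,\frac{X_t}{\max\{1,X_t^2\}}\Big)dt+dW_t
\end{equation}
satisfies Assumption \ref{A2} with $\lambda=1$. For every $s$ there are $\mu_1,\mu_2$ with $\mu_l(V)=m_s$ and
\[
\|P^*(t,s)(\mu_1-\mu_2)\|_{TV}\ge c\,e^{-CI(t,s)}\qquad\text{for all }t\ge s.
\]
If $I(0,-\infty)<\infty$, then \eqref{sharp} has two different entrance measures with $\mu_t(V)\le m_t$.
\end{itemize}
\end{theorem}

\begin{proof}
(i). Let $T_0=\lfloor t\rfloor$, and let $T_n$ be the largest integer with $S(T_n)\le S(T_{n-1})/2$. By \eqref{regular}, $S(T_{n-1})\le C_0S(T_n)$ for a constant $C_0$. Since $m\ge c$ and $\kappa>1$,
\[
I_n:=I(T_{n-1},T_n)\le C\int_{T_n}^{T_{n-1}}\frac{du}{m_u}=\frac CD\log\frac{S(T_{n-1})}{S(T_n)}\le C.
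\]
Let $\mathcal N=\{n\ge1:T_{n+1}\ge s\}$. Then $\sum_{n\in\mathcal N}I_n\ge I(t,s)-C$. Keep either the odd or the even elements of $\mathcal N$, whichever give the larger sum. The corresponding intervals $[T_{n+1},T_{n-1}]$ lie in $[s,t]$ and have disjoint interiors.

Suppose first that $\mu_l(V)\le m_s$. We apply Lemma \ref{step} from $s$ to $t$, on the chosen intervals and on the gaps between them. We claim that the moment bound never exceeds $2m$ at the endpoints. By \eqref{moment}, over an interval $[s',t']$ the bound $2m_{s'}$ becomes $(S(t')+S(s'))/h(t')$ before any removal.

On a gap we remove nothing, and this quantity is at most $2m_{t'}$. On a chosen interval it is at most $\frac32m_{t'}$. There Lemma \ref{block}, with $r=T_n$, shows that the overlap is at least $c_0I_n$; in particular $c_0I_n\le1$. We remove mass $c_0I_n/4\le1/4$, and the new bound is at most $\frac43\cdot\frac32m_{t'}=2m_{t'}$. This proves the claim. Therefore
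\[
P^*(t,s)(\mu_1-\mu_2)=p(\xi_1-\xi_2),\qquad\xi_l(V)\le2m_t,\qquad p\le Ce^{-cI(t,s)},
\]
and the left side of \eqref{rate} is at most $6p$.

In general, we may assume that the right side of \eqref{rate} is finite. Write $\mu_1-\mu_2=a(\xi_1-\xi_2)$ with mutually singular probability measures $\xi_l$. Put $\varepsilon=(1+\max_l\xi_l(V)/m_s)^{-1}$ and $\tilde\xi_l=\varepsilon\xi_l+(1-\varepsilon)\delta_0$. Then
\[
\tilde\xi_l(V)\le m_s,\qquad\mu_1-\mu_2=\frac a\varepsilon(\tilde\xi_1-\tilde\xi_2),\qquad\frac a\varepsilon\le\rho_{1/m_s}(\mu_1,\mu_2).
\]
Now \eqref{rate} follows from the first case.

(ii). For $s'<s$, \eqref{moment} gives $\rho_{1/m_s}(\delta_0,P(s,s',0,\cdot))\le3$. By \eqref{rate}, $P(t,s,0,\cdot)$ is Cauchy in $\rho_{1/m_t}$ as $s\to-\infty$. The limit $\mu_t$ is an entrance measure with $\mu_t(V)\le m_t$, so $h(t)\mu_t(V)\le S(t)\to0$ as $t\to-\infty$. It is weakly continuous because the paths are continuous. The stated estimate is \eqref{rate} applied to $\delta_x$ and $\mu_s$.

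By \eqref{moment}, any other entrance measure $\tilde\mu$ in the class also satisfies $\tilde\mu_s(V)\le m_s$. So $\rho_{1/m_s}(\mu_s,\tilde\mu_s)\le4$, and \eqref{rate} gives $\tilde\mu=\mu$.

(iii). Assumption \ref{A2} is checked directly, and $\kappa=D/2$. Let $Y$ solve
\[
dY_t=\Big(\alpha_tY_t+\frac{D-1}{2Y_t}\Big)dt+dW_t,\qquad t\ge s,
\]
where $Y_s>0$ and $Y_s^2$ has the Gamma law with shape $\kappa$ and mean $m_s$. The process $\sqrt{h(t)}\,Y_t$ is a time-changed Bessel process of dimension $D>2$, so $Y$ stays positive. For $Y$, the computation in Lemma \ref{gauss} holds with equality. Thus $f_u^t(Y_u)$ is a martingale in $u$, and for every value $\theta'>0$ of the parameter,
\[
\E e^{-\theta'Y_t^2}=F^{-\kappa}(1+Bm_s/\kappa)^{-\kappa}=(1+\theta'm_t/\kappa)^{-\kappa}.
\]
So $Y_t^2$ has the Gamma law with shape $\kappa$ and mean $m_t$.

Let $s_j=s+j$ and $A_j=\{Y_u\ge1\text{ for all }u\in[s_j,s_{j+1}]\}$. Take $\theta'=1$. On $[s_j,s_{j+1}]$, the martingale $f_u^{s_{j+1}}(Y_u)$ is at least $c$ whenever $Y_u\le1$. Doob's maximal inequality gives
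\[
\PP(A_j^c\mid Y_{s_j})\le Cf_{s_j}^{s_{j+1}}(Y_{s_j})\le Ce^{-cY_{s_j}^2}.
\]
Taking expectations in the first inequality, we get $\PP(A_j^c)\le Cm_{s_j}^{-\kappa}$. Since $m\ge c$, the variable $Y_{s_j}$ exceeds any given constant with probability bounded below. So the second inequality gives $\PP(A_j)\ge c$. Together these yield $\PP(A_j)\ge\exp(-Cm_{s_j}^{-\kappa})$.

By pathwise uniqueness, the transition kernels of $Y$ are stochastically monotone. Using quantile functions, the values of $Y$ on a finite time grid can therefore be written as nondecreasing functions of independent uniform variables. Harris's inequality \cite{Ha} states that increasing events of independent real variables are positively correlated. Apply it on finer and finer grids, and use continuity of the paths. We obtain
\begin{equation}\label{survive}
\PP(Y\ge1\text{ on }[s,t])\ge\prod_{0\le j\le t-s}\PP(A_j)\ge c\,e^{-CI(t,s)}.
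\end{equation}

Let $X$ solve \eqref{sharp} with $X_s=Y_s$ and the same noise. Then $X=Y$ on the event in \eqref{survive}. Let $\phi(x)=\max\{-1,\min\{x,1\}\}$. The drift is odd, so by the strong Markov property the paths that hit $0$ before $t$ contribute nothing to $\E\phi(X_t)$. The other paths are positive at time $t$. Hence
\[
\E\phi(X_t)\ge c\,e^{-CI(t,s)}.
\]
Taking for $\mu_1,\mu_2$ the laws of $Y_s$ and $-Y_s$ gives the lower bound.

Finally, let $I(0,-\infty)<\infty$, and let $s\to-\infty$. The laws of $X_t$ have second moments at most $m_t$, so they are tight. Along a subsequence they converge weakly at every integer $t\le0$. The coefficients are Lipschitz, so the transition function is Feller. Hence the limits extend to an entrance measure with $\mu_t(V)\le m_t$ and $\mu_0(\phi)>0$. Its reflection is a different entrance measure.
\end{proof}

We can now remove the side conditions from \cite[Theorem 4.2]{FQZ}. The hypotheses below follow from Assumptions 3, 4 and 5 of that paper.

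\begin{corollary}\label{C2}
Suppose that Assumption \ref{A2} (i) and (ii) hold, and that $b$ is bounded on $\R\times\{|x|\le r\}$ for every $r$. Suppose $\langle x,b(t,x)\rangle\le a_t|x|^2+\Lambda_t$, where $a$ and $\Lambda\ge0$ are continuous and
\[
\sup_t\int_t^{t+1}(a_u^++\Lambda_u)\,du<\infty,\qquad\limsup_{T\to\infty}\frac1T\int_{-T}^0a_u\,du<0.
\]
Then there is exactly one entrance measure with $\liminf_{s\to-\infty}\mu_s(V)<\infty$. There are $c>0$ and constants $C_t$ such that for $s\le t$,
\begin{align*}
\rho_1\big(P^*(t,s)\mu_1,P^*(t,s)\mu_2\big)&\le C_te^{-c(t-s)}\rho_1(\mu_1,\mu_2),\\
\rho_1\big(P(t,s,x,\cdot),\mu_t\big)&\le C_t(1+|x|^2)e^{-c(t-s)}.
\end{align*}
\end{corollary}

\begin{proof}
Choose $r$ so large that $\alpha=a+\Lambda/r^2$ still has negative upper mean. Let $M=\sup_{t,\,|x|\le r}|\langle x,b(t,x)\rangle|$. For $|x|\ge r$ we have $\langle x,b\rangle\le\alpha_t|x|^2$, and taking $|x|=r$ gives $\alpha_t\ge-M/r^2$. So $\langle x,b\rangle\le\alpha_t|x|^2+2M$ for all $x$. Thus Assumption \ref{A2} holds with $D=4M+\sup\|\sigma\|^2+2\lambda$.

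Both $h(s)$ and $S(s)$ are at most $Ce^{-c|s|}$ for $s\le0$. Hence
\[
D\int_s^0\frac{du}{m_u}=\log\frac{S(0)}{S(s)}\ge c|s|-C.
\]
In particular, $\liminf_{s\to-\infty}m_s<\infty$. By Jensen's inequality, $I(0,s)\ge c|s|$ for large $|s|$, and so $I(t,s)\ge c(t-s)-C_t$. Now apply Theorem \ref{T4}, using $h(s)\to0$ for uniqueness and $m\ge c$ to compare the distances.
\end{proof}

The moment function of \cite[(4.1)]{FQZ} is at most $Cm_t$, by \eqref{regular}. So the uniqueness class in Corollary \ref{C2} contains the class used there. The entrance measure belongs to the latter, since it is the limit of $P(t,s,0,\cdot)$.

\subsection{Possibly degenerate noise}

\begin{corollary}
Suppose Assumption \ref{A2} holds, except that (ii) is required only for $t\in\bigcup_j[s_j,s_j+1]$, where $s_j\to-\infty$ and $\sup_jm_{s_j}<\infty$. Then there is exactly one entrance measure with $\mu_t(V)\le m_t$ for all $t$.
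\end{corollary}

\begin{proof}
Pass to a subsequence with $s_{j+1}+1<s_j$, and let the partition consist of the points $s_j+1$ and $s_j$. Take $\gamma_n,K_n$ from \eqref{moment}, so that $m_n=m_{t_n}$. The proof of Lemma \ref{unit} uses (ii) only on $[s,s+1]$. By that lemma and Jensen's inequality, we may take $\eta_n(v)=\frac12c_*e^{-\theta v}$ on the intervals $[s_j,s_j+1]$, and $\eta_n=0$ on the others. Then $\sum_n\eta_n(2m_n)=\infty$, and Theorem \ref{T2} applies by \eqref{sandwich}.
\end{proof}

The nondegenerate intervals may be arbitrarily sparse.

\section{Examples beyond the earlier criteria, and a counterexample}

\begin{example}\rm
Let $\gamma_n=1/2$ and $K_n=1$. Then $m_n=2$, and $J_k=\{k\}$ for $k\ge1$. By \eqref{sandwich} and \eqref{single}, the test becomes $\sum_n\eta_n(2)=\infty$. Under \eqref{doeblin}, it is therefore enough that
\[
\sum_n\bar\eta_n(1-2/R_n)^+=\infty.
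\]
This allows $\bar\eta_n\to0$ and $R_n\downarrow2$ at the same time. Condition \eqref{fqz} requires $R>4$ and a positive density of steps with $\bar\eta_n\ge\delta$.
\end{example}

\begin{example}\rm
Let $(\gamma_n,K_n,\eta_n)$ be a stationary ergodic sequence with $\log\gamma_1$ and $\log^+K_1$ integrable and $\E\log\gamma_1<0$. Then $S_0<\infty$ almost surely, and $(m_n,\eta_n)$ is stationary and ergodic. By \eqref{sandwich}, continuity of $\eta_1$ and the ergodic theorem, $\sum c_k=\infty$ almost surely if and only if
\[
\PP\big(\eta_1(m_1)>0\big)>0.
\]
For comparison, \cite[Assumption A3]{Tr} asks that every sublevel set of $V$ be small in every state of the environment.
\end{example}

\begin{example}\rm
In Assumption \ref{A2}, let $\alpha_t=-(1+|t|)^{-a}$ with $0<a<1$. The mean of $\alpha$ is zero, and $m_t\sim\frac D2|t|^a$ as $t\to-\infty$, so \cite[Theorem 4.2]{FQZ} does not apply. Theorem \ref{T4} gives three regimes.
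\begin{itemize}
\item If $a<2\lambda/D$, the entrance measure is unique, with rate $\exp(-c|s|^{1-aD/(2\lambda)})$.
\item If $a=2\lambda/D$, it is unique, with a polynomial rate.
\item If $a>2\lambda/D$, uniqueness fails for \eqref{sharp}, where $\lambda=1$.
\end{itemize}
In the first two regimes, \eqref{sharp} shows that the rate has the right order.
\end{example}

\begin{example}\label{counter}\rm
We show that the hypotheses of \cite[Theorem 1.1]{FQZ} do not imply convergence in $\rho_\beta$. Let $\X=\R$, $V(x)=|x|$, $t_n=-n$ and $n_k=100^k$. Call $n$ bad if $n_{k-1}<n\le n_k/10$ for some $k\ge1$, and good otherwise. At a bad step, $x$ moves to $\sgn(x)(2|x|+1)$. At a good step, $x$ moves to $0$ with probability $1/100$, and to $\sgn(x)(|x|/2+1)$ otherwise.

Fewer than $n_k/11$ of the steps $n\le n_k$ are bad. So the hypotheses, including \eqref{fqz}, hold with
\[
\gamma=2,\quad K=1,\quad R=20,\quad\delta=\tfrac1{100},\quad\gamma^*=\tfrac35,\quad\varpi=\tfrac45,\quad\nu=\delta_0.
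\]
The moment condition (1.7) of \cite{FQZ} holds with $x_0=0$, and the entrance measure is $\delta_0$.

Start from $x=1$ at time $-N$, where $N=n_k$. With probability at least $0.99^N$ the chain is never sent to $0$. In that case its position is at least $1$ at time $-N/10$. It is then at least doubled $0.09N$ times, and at worst halved in each of the last $0.01N$ steps. So for every $\beta>0$,
\[
\rho_\beta\big(P(0,-N,1,\cdot),\delta_0\big)\ge\beta\,(0.99\cdot2^{0.08})^N\longrightarrow\infty.
\]
This contradicts (1.6) and (1.8) of \cite{FQZ}. The gap is in Lemma 2.2 there. The ratio $(2+\beta(\gamma r+2K))/(2+\beta r)$ is increasing in $r$ when $\gamma>1+\beta K$, so for $r\ge R$ it is not bounded by its value at $R$. The existence and uniqueness statements of \cite[Theorem 1.1]{FQZ} remain true by Theorem \ref{T3}. The weighted estimates of \cite[Theorem 4.2]{FQZ} remain true by Corollary \ref{C2}, whose proof does not use that lemma.
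\end{example}

\end{document}
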